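\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,fullpage,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\bbS}{{\mathbb S}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\PP}{\mathbb{P}}
\DeclareMathOperator{\dv}{div}
\newcommand{\eps}{\epsilon}
\newcommand{\var}{\text{-}\mathrm{var}}
\newcommand{\mrd}{\mathop{}\!\mathrm{d}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
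\newcommand{\cV}{{\mathcal V}}
\newcommand{\cSM}{{\mathcal{SM}}}

\title{Superdiffusive limits for deterministic fast-slow systems with coefficients of optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the fast-slow system
\[
x_{k+1}^{(n)}=x_k^{(n)}+n^{-1}a(x_k^{(n)})+n^{-1/\alpha}b(x_k^{(n)})v(y_k)\;,\qquad y_{k+1}=f(y_k)\;,
\]
on $\R^m\times Y$, where $\alpha\in(1,2)$ and the rescaled Birkhoff sums of $v$ converge to an $\alpha$-stable L\'evy process. Convergence of the slow variables to the solution of a Marcus equation is known when $a$ has more than one derivative and $b$ has more than $\alpha$ derivatives. With no further hypothesis on the fast dynamics, we prove convergence for Lipschitz coefficients. More generally, it holds whenever $b$ is H\"older enough for Young integration and the moduli of continuity of $a$ and $b$ satisfy
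\[
\int_0^1\frac{\mrd r}{\omega_a(r)+r^{1-\alpha}\omega_b(r)^\alpha}=\infty\;.
\]
For $m\ge3$, this condition on the moduli is also necessary, for every fast system under consideration. For intermittent maps we obtain the same result for general skew products.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Slow variables forced by fast chaotic motion often behave, over long times, like solutions of a stochastic differential equation (SDE). When the fast motion is strongly intermittent, the noise in this SDE is a stable L\'evy process. This paper determines how regular the coefficients must be for such a homogenisation theorem to hold.

Fix $\alpha\in(1,2)$ and consider the system
\begin{equation}\label{eq:fs}
\begin{cases}
x_{k+1}^{(n)}=x_k^{(n)}+n^{-1}a(x_k^{(n)})+n^{-1/\alpha}b(x_k^{(n)})v(y_k)\;,\\
y_{k+1}=f(y_k)
\end{cases}
\end{equation}
on $\R^m\times Y$. The map $f\colon Y\to Y$ is measurable, and $a\colon\R^m\to\R^m$, $b\colon\R^m\to\R^{m\times d}$, $v\colon Y\to\R^d$ are bounded and measurable. The initial point $y_0$ has law $\PP$, while $x_0^{(n)}=\xi_n$ is deterministic with $\xi_n\to\xi$. For $t\in[0,1]$ put
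\[
W_n(t)=n^{-1/\alpha}\sum_{0\le j<\lfloor nt\rfloor}v(y_j)\;,\qquad X_n(t)=x^{(n)}_{\lfloor nt\rfloor}\;.
\]
If $W_n$ converges to an $\alpha$-stable L\'evy process $L$, the expected limit of $X_n$ is the solution of the Marcus equation
\begin{equation}\label{eq:SDE}
\mrd X=a(X)\mrd t+b(X)\diamond\mrd L\;,\qquad X(0)=\xi\;.
\end{equation}

Gottwald and Melbourne~\cite{GM13} proved this when a change of variables makes the noise additive. The general case is due to Chevyrev, Friz, Korepanov and Melbourne~\cite[Theorem~2.6]{CFKM20}. They assume that $W_n$ converges in the strong Skorokhod topology $\cSM_1$ and is tight in $p$-variation, and that $a\in C^{1+\delta}$ and $b\in C^{\alpha+\delta}$ for some $\delta>0$. Chevyrev, Korepanov and Melbourne~\cite{CKM24} later treated drivers whose jumps carry curved excursions. Both papers rest on continuity of the solution map for Young differential equations, which requires more than $\alpha$ derivatives of $b$. That method cannot go below the exponent $\alpha$: Davie~\cite{Davie08} showed that for $\gamma<p$ a Young equation with $b\in C^\gamma$ and a driver of finite $p$-variation can have several solutions. In particular, Lipschitz coefficients are not covered.

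Three difficulties arise below this threshold.
\begin{itemize}
\item[(1)] Compactness shows that limit points of $X_n$ solve~\eqref{eq:SDE} path by path. It does not show that they are adapted, since $X_n(t)$ is a function of $y_0$, which determines the whole future of $W_n$. We therefore need uniqueness among all solutions, for almost every path of~$L$.
\item[(2)] Even uniqueness of adapted solutions lies outside the standard theory~\cite{KPP95,Applebaum09}. The It\^o form of~\eqref{eq:SDE} contains the drift $\int(e^{bz}(x)-x-b(x)z)\,\nu(\mrd z)$, where $\nu$ is the L\'evy measure and $e^{bz}$ is the time-one map of the vector field $b(\cdot)z$. For Lipschitz $b$, a direct estimate shows only that this drift is $(2-\alpha)$-H\"older.
\item[(3)] The true threshold is not visible on the H\"older scale. It lies strictly between the Lipschitz and log-Lipschitz classes, and depends on $\alpha$.
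\end{itemize}

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$, normalised by $\omega(1)=1$. Let $C^\omega$ be the class of bounded functions $g$ with $|g(x)-g(y)|\le C\omega(|x-y|)$ for some $C$. Our condition on a pair of moduli is
\begin{equation}\label{eq:O}
\int_0^1\frac{\mrd r}{\omega_a(r)+r^{1-\alpha}\omega_b(r)^\alpha}=\infty\;.
\end{equation}
It holds for $\omega_a(r)=\omega_b(r)=r$. If $\omega_a(r)\asymp r\log^{\kappa_a}(1/r)$ and $\omega_b(r)\asymp r\log^{\kappa_b}(1/r)$ near $0$, it holds precisely when $\kappa_a\le1$ and $\kappa_b\le1/\alpha$.

We first state the result for the two intermittent maps of $Y=[0,1]$ studied in~\cite{CFKM20}. These are the map of~\cite{LSV99},
\begin{equation}\label{eq:LSV}
f(y)=\begin{cases}y(1+(2y)^{1/\alpha})\;,&y<\frac12\;,\\ 2y-1\;,&y\ge\frac12\;,\end{cases}
\end{equation}
and its analogue with two neutral fixed points,
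\begin{equation}\label{eq:PM}
f(y)=\begin{cases}y(1+(3y)^{1/\alpha})\;,&y<\frac13\;,\\ 3y-1\;,&\frac13\le y<\frac23\;,\\ 1-(1-y)(1+(3-3y)^{1/\alpha})\;,&y\ge\frac23\;.\end{cases}
\end{equation}
Let $\mu$ be the absolutely continuous invariant probability measure, and let $\cN$ be the set of neutral fixed points, so that $\cN=\{0\}$ or $\cN=\{0,1\}$.

\begin{thm}\label{thm:PM}
Let $f$ be given by~\eqref{eq:LSV} or~\eqref{eq:PM} and let $\PP$ be absolutely continuous. Let $v$ be H\"older, with $\int v\mrd\mu=0$ and $v(i)\ne0$ for all $i\in\cN$, and let $L$ be the stable limit of $W_n$. Let $\omega_a,\omega_b$ be moduli with $\omega_b(r)=O(r^\gamma)$ as $r\to0$ for some $\gamma>\alpha-1$.
\begin{enumerate}[label=(\alph*)]
\item If~\eqref{eq:O} holds, then for all $a\in C^{\omega_a}$ and $b\in C^{\omega_b}$, equation~\eqref{eq:SDE} has a unique solution for almost every path of $L$, and $X_n\to X$. The convergence holds for finite dimensional distributions and, jointly with $W_n$, in the $p$-variation topology of~\cite{CFKM20} for every $p>\alpha$.
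\item If~\eqref{eq:O} fails and $m\ge3$, then there are $a\in C^{\omega_a}$, $b\in C^{\omega_b}$ and $\xi_n\to0$ such that $X_n(1)$ does not converge in distribution.
\end{enumerate}
\end{thm}

The assumption $\gamma>\alpha-1$ is Young's condition for the integral in~\eqref{eq:SDE} to be defined. It is automatic for the logarithmic moduli above.

Theorem~\ref{thm:PM} is a special case of our main abstract results, Theorems~\ref{thm:main} and~\ref{thm:sharp}. Informally:
\begin{quote}
Take any fast system for which $W_n$ converges in $\cSM_1$ to an $\alpha$-stable L\'evy process and is tight in $p$-variation for some $p<2$. Then homogenisation holds in all dimensions, for all coefficients with moduli $\omega_a,\omega_b$ that satisfy Young's condition, if and only if~\eqref{eq:O} holds.
\end{quote}
The positive result extends to the straight excursions with overshoot considered in~\cite{CKM24} (Proposition~\ref{prop:linear}). For curved excursions, by contrast, the limiting equation can lose uniqueness at every H\"older exponent below $\alpha$ (Example~\ref{ex:loop}). For intermittent maps we also remove the product structure of the noise (Theorem~\ref{thm:skew}). We do not decide whether~\eqref{eq:O} can be weakened when $m\le2$.

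Several ingredients come from earlier work. For $\alpha=2$, \eqref{eq:O} is the condition of Watanabe and Yamada~\cite{WY71} for multidimensional It\^o equations. Path-by-path uniqueness was introduced by Davie~\cite{Davie07,Davie08}. We use from~\cite{Davie08} the compactness of Euler schemes, the telescoping comparison with a flow, and the idea of bounding the time needed to cross successive scales. Shaposhnikov~\cite{Sh16} observed that an almost Lipschitz flow suffices for such a comparison, and Priola~\cite{Priola18} applied this to additive L\'evy noise. For fractional Brownian motion and elliptic $b$, Matsuda and Mayorcas~\cite{MM23} proved uniqueness of adapted solutions below the deterministic threshold; we assume no ellipticity.

The main new step is Lemma~\ref{lem:Jac}, which resolves difficulty~(2). It bounds spatially averaged moments of the derivative of a Marcus flow using only first derivatives of $a$ and $b$. The proof is an $L^2$ estimate for a weighted semigroup, in the spirit of Davies' method for heat kernels~\cite{Davies87}. The term that would require more smoothness is absorbed by the dissipation coming from the small jumps.

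Section~\ref{sec:setup} contains the definitions and the abstract results. Section~\ref{sec:comp} reduces convergence to path-by-path uniqueness, which is proved in Section~\ref{sec:uniq}. Necessity of~\eqref{eq:O} is proved in Section~\ref{sec:sharp}. Section~\ref{sec:dec} treats decorated limits, and Section~\ref{sec:PM} treats intermittent maps.

\paragraph{Notation}
We write $A\lesssim B$ or $A=O(B)$ if $A\le CB$ for a constant $C$, whose value may change from line to line. Weak convergence is denoted by $\to_w$. For $\gamma\in(0,1)$, $C^\gamma$ is the space of bounded $\gamma$-H\"older functions. The flow of a vector field $g$ is $e^{rg}$.

\section{Setup and result}\label{sec:setup}

\subsection{Curves and generalised \texorpdfstring{$\cSM_1$}{SM1} topologies}

The $p$-variation of a path is $\|w\|_{p\var;[s,t]}=\sup(\sum_j|w_{t_{j+1}}-w_{t_j}|^p)^{1/p}$, where the supremum is over partitions of $[s,t]$. We omit the interval when it is $[0,1]$. It is convenient to describe the topologies of~\cite{CF19,CFKM20} in terms of curves.

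\begin{defn}
A \emph{curve} in $\R^k$ is a pair $(\theta,w)$ of continuous maps, where $w\colon[0,1]\to\R^k$ and the \emph{clock} $\theta\colon[0,1]\to[0,1]$ is nondecreasing and onto. Put
\[
d_\infty((\theta,w),(\theta',w'))=\inf_\lambda\max\{\|\theta\circ\lambda-\theta'\|_\infty,\|w\circ\lambda-w'\|_\infty\}\;,
\]
where $\lambda$ ranges over the increasing bijections of $[0,1]$. Curves at distance zero are identified. Define $d_p$ in the same way, with $\|w\circ\lambda-w'\|_\infty$ replaced by $|w_0-w_0'|+\|w\circ\lambda-w'\|_{p\var}$.
\end{defn}

A c\`adl\`ag path $h$ on $[0,1]$ determines a curve $\hat h$, its \emph{completed graph}. At each jump time $t$ we insert an interval on which the clock stays at $t$ and the path moves linearly from $h(t-)$ to $h(t)$. The inserted lengths are summable, and the parameter is rescaled to $[0,1]$. By convexity, $\hat h$ and $h$ have the same $p$-variation.

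In~\cite{CF19,CFKM20} the total inserted length is sent to zero, so the clocks tend uniformly to the identity. Hence $d_\infty$ and $d_p$ are the metrics denoted there by $\boldsymbol\alpha_\infty$ and $\boldsymbol\alpha_{p\var}$. In particular, $h_n\to h$ in $\cSM_1$ if and only if $d_\infty(\hat h_n,\hat h)\to0$, see~\cite[Proposition~2.9]{CF19}.

\begin{lemma}\label{lem:KM}
The set $K_M$ of curves with $|w_0|+\|w\|_{p\var}\le M$ is compact for $d_\infty$. For $p'>p$, the metrics $d_\infty$ and $d_{p'}$ are uniformly equivalent on $K_M$.
\end{lemma}

\begin{proof}
Use a multiple of $s+\theta_s+\|w\|^p_{p\var;[0,s]}$ as the parameter. The curves in $K_M$ are then uniformly $1/p$-H\"older. The first claim follows from the Arzel\`a--Ascoli theorem and lower semicontinuity of $p$-variation. The second follows from the interpolation inequality $\|w\|_{p'\var}^{p'}\le(2\|w\|_\infty)^{p'-p}\|w\|_{p\var}^p$.
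\end{proof}

\subsection{Marcus differential equations}

Throughout, we fix
\[
p\in(\alpha,2)\;,\qquad\gamma\in(p-1,1)\;,\qquad\beta=(1+\gamma)/p\;.
\]
Note that $1<\beta<1+1/p<2$. Let $a$ be bounded and continuous, and let $b\in C^\gamma$.

\begin{defn}
Let $(\theta,w)$ be a curve in $\R^d$ of finite $p$-variation. A \emph{solution} driven by $(\theta,w)$ and started at $\xi$ is a continuous path $x$ of finite $p$-variation such that
\begin{equation}\label{eq:Young}
x_s=\xi+\int_0^sa(x)\mrd\theta+\int_0^sb(x)\mrd w\;,\qquad s\in[0,1]\;.
\end{equation}
The last integral is a Young integral; it exists because $\beta>1$. A solution of the Marcus equation~\eqref{eq:SDE} is a solution driven by $\hat L$. The associated c\`adl\`ag path is $X(t)=x_{\max\theta^{-1}(t)}$.
\end{defn}

This is the notion used in~\cite{CFKM20}, and it involves no adaptedness. For smooth coefficients with bounded derivatives the solution is unique, and $X$ is the classical solution of the Marcus SDE~\cite[Proposition~4.16]{CF19}.

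We shall use~\eqref{eq:O} in the variable $u=\log(1/r)$. Put
\begin{equation}\label{eq:H}
h_a(u)=e^u\omega_a(e^{-u})\;,\qquad h_b(u)=e^u\omega_b(e^{-u})\;,\qquad H=h_a+h_b^\alpha\;.
\end{equation}
By concavity, $h_a$ and $h_b$ are nondecreasing and at least $1$ on $[0,\infty)$. Condition~\eqref{eq:O} says that $\int_0^\infty\mrd u/H(u)=\infty$. Since $h_b\le H$, it implies Osgood's condition $\int_0^1\mrd r/\omega_b(r)=\infty$. So for $b\in C^{\omega_b}$, a solution crosses a jump $z$ of $L$ along the unique integral curve of $b(\cdot)z$.

\subsection{Main abstract results}

The hypotheses on the fast dynamics are those of~\cite{CFKM20}, with a stable limit.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $W_n\to_wL$ in the $\cSM_1$ topology, where $L$ is a nonzero $\alpha$-stable L\'evy process in $\R^d$ with mean zero.
\item\label{H2} The random variables $\|W_n\|_{p\var}$ are tight.
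\end{enumerate}
In polar coordinates $z=re$, the L\'evy measure of $L$ is $\nu(\mrd z)=r^{-1-\alpha}\mrd r\,\sigma(\mrd e)$. Here $\sigma$ is an arbitrary finite nonzero measure on $\bbS^{d-1}$. Write $Z_n=(W_n,X_n)$.

\begin{thm}\label{thm:main}
Assume~\ref{H1} and~\ref{H2}. Let $a\in C^{\omega_a}$ and $b\in C^{\omega_b}\cap C^\gamma$, where the moduli satisfy~\eqref{eq:O}. Then almost surely~\eqref{eq:SDE} has exactly one solution $x$. Moreover, with $(\theta,w)=\hat L$,
\[
\hat Z_n\to_w(\theta,w,x)\qquad\text{in the metric $d_{p'}$, for every $p'>p$}\;.
\]
In particular, $X_n\to X$ in the sense of finite dimensional distributions.
\end{thm}

In the notation of~\cite{CFKM20}, the conclusion is $((W_n,X_n),\ell_{d+m})\to_w((L,X),\phi_b)$ in the metric $\boldsymbol\alpha_{p'\var}$.

\begin{thm}\label{thm:sharp}
Assume~\ref{H1} and~\ref{H2}, and let $m\ge3$. If the moduli $\omega_a,\omega_b$ violate~\eqref{eq:O}, then there are $a\in C^{\omega_a}$, $b\in C^{\omega_b}\cap\bigcap_{\gamma'<1}C^{\gamma'}$ and $\xi_n\to0$ such that $X_n(1)$ does not converge in distribution.
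\end{thm}

These theorems are proved at the ends of Sections~\ref{sec:uniq} and~\ref{sec:sharp}.

\section{From uniqueness to convergence}\label{sec:comp}

In this section we assume only that $a$ is bounded and continuous and that $b\in C^\gamma$. We use Young's inequality~\cite{Young36,FV10}: if $1/p+1/q>1$, then
\begin{equation}\label{eq:YL}
\Big|\int_s^tg\mrd w-g_s(w_t-w_s)\Big|\le C_{p,q}\|g\|_{q\var;[s,t]}\|w\|_{p\var;[s,t]}\;.
\end{equation}
It holds for continuous paths, and for finite sequences with $\sum g_j(w_{j+1}-w_j)$ in place of the integral. The path $w$ may take values in a Banach space, with $g$ operator-valued. Given a curve, let
\[
\varpi(s,t)=\theta_t-\theta_s+\|w\|^p_{p\var;[s,t]}\;.
\]
This function is continuous and superadditive.

\begin{lemma}\label{lem:apriori}
If $\|w\|_{p\var}\le M$ and $x$ is a solution on $[s,t]$, then $\|x\|_{p\var;[s,t]}\le C\varpi(s,t)^{1/p}$ and
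\[
\Big|x_t-x_s-\int_s^ta(x)\mrd\theta-b(x_s)(w_t-w_s)\Big|\le C\varpi(s,t)^\beta\;.
\]
Likewise, $\|W_n\|_{p\var}\le M$ implies $\|X_n\|_{p\var}\le C$. The constant depends only on $M$, $p$, $\gamma$ and upper bounds for $\|a\|_\infty$ and $\|b\|_{C^\gamma}$.
\end{lemma}

\begin{proof}
We have $\|b(x)\|_{(p/\gamma)\var}\le\|b\|_{C^\gamma}\|x\|_{p\var}^\gamma$ on every interval. Applying~\eqref{eq:YL} on the intervals of a partition gives
\[
\|x\|_{p\var;[s,t]}\le\|a\|_\infty(\theta_t-\theta_s)+C\|b\|_{C^\gamma}\big(1+\|x\|_{p\var;[s,t]}^\gamma\big)\|w\|_{p\var;[s,t]}\;.
\]
Since $\gamma<1$, the left side is bounded by a constant. Inserting this bound on the right proves the first estimate, and then~\eqref{eq:YL} gives the second. The discrete case is identical.
\end{proof}

\begin{prop}\label{prop:conv}
Let $Z_n=(W_n,X_n)$ be any processes in $\R^{d+m}$ that are constant on the intervals $[k/n,(k+1)/n)$, with $W_n(0)=0$. Suppose that
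\begin{enumerate}[label=(\roman*)]
\item $\hat W_n\to_w(\theta,w)$ in $d_\infty$, for some random curve $(\theta,w)$;
\item $\|Z_n\|_{p\var}$ is tight, and the size $\delta_n$ of the largest jump of $Z_n$ tends to $0$ in probability;
\item writing $x_j=X_n(j/n)$ and $w_j=W_n(j/n)$, we have in probability
\[
\max_{0\le k\le n}\Big|x_k-\xi-\sum_{j<k}\big(n^{-1}a(x_j)+b(x_j)(w_{j+1}-w_j)\big)\Big|\to0\;.
\]
\end{enumerate}
Then almost surely $w$ has finite $p$-variation and~\eqref{eq:Young} has a solution. If this solution $x$ is almost surely unique, then $\hat Z_n\to_w(\theta,w,x)$ in $d_{p'}$ for every $p'>p$.
\end{prop}

\begin{proof}
For a curve $(\theta,w,x)$ in $\R^{d+m}$ of finite $p$-variation, let $\cD(\theta,w,x)$ be the uniform distance between the two sides of~\eqref{eq:Young}. It is invariant under reparametrisation. By~\eqref{eq:YL} and interpolation, it is continuous under uniform convergence with bounded $p$-variation. Hence $\cD$ is well defined and continuous on each $K_M$. In particular, $\cS=\bigcup_M(K_M\cap\{\cD=0\})$ is $\sigma$-compact. Let $\pi(\theta,w,x)=(\theta,w)$.

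We first check that every element $(\theta',w',x')$ of $\cS$ above $(\theta,w)$ is represented by a solution for the given parametrisation. Choose $\lambda_k$ with $(\theta',w')\circ\lambda_k\to(\theta,w)$ uniformly. The path $x'$ is constant on every interval where $(\theta',w')$ is constant. By compactness, its oscillation is uniformly small on intervals where that of $(\theta',w')$ is small. So the paths $x'\circ\lambda_k$ are equicontinuous, and any limit point is the required solution.

Let $\bar Z_n$ be the piecewise linear interpolation of $Z_n$ at the times $k/n$, with the identity clock. It has the same $p$-variation as $Z_n$, and $d_\infty(\bar Z_n,\hat Z_n)\le1/n$. Along $\bar Z_n$, the integral $\int b(x)\mrd w$ differs from the corresponding sum in~(iii) by
\[
O\big(\delta_n+\delta_n^{1+\gamma-p}\|Z_n\|_{p\var}^p\big)\;.
\]
The error in the drift term also tends to zero, since $a$ is uniformly continuous on bounded sets. Thus $\cD(\bar Z_n)\to0$ in probability.

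By Lemma~\ref{lem:KM}, the sequence $\bar Z_n$ is tight for $d_\infty$. Let $Z$ be a weak limit point. The portmanteau theorem, applied to the closed sets $K_M\cap\{\cD\le\eps\}$, shows that $Z\in\cS$ almost surely. Also $\pi Z$ has the law of $(\theta,w)$. This proves existence.

The curves with two or more preimages in $\cS$ form a $\sigma$-compact set, and so does $\pi(F\cap\cS)$ for each closed $F$. Hence the set of curves with exactly one preimage is Borel, and the inverse $\Sigma$ of $\pi$ is Borel on it. If uniqueness holds almost surely, then $Z=\Sigma(\pi Z)$ has the law of $(\theta,w,x)$. So $\hat Z_n\to_w(\theta,w,x)$ in $d_\infty$. Convergence in $d_{p'}$ follows from Lemma~\ref{lem:KM}, since $\sup_n\PP(\hat Z_n\notin K_M)\to0$ as $M\to\infty$.
\end{proof}

For the system~\eqref{eq:fs}, conditions (ii) and (iii) follow from~\ref{H2}, Lemma~\ref{lem:apriori}, boundedness of $v$ and $\xi_n\to\xi$.

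\section{Path-by-path uniqueness}\label{sec:uniq}

\begin{thm}\label{thm:uniq}
Let $L$ be as in~\ref{H1}. Let $a\in C^{\omega_a}$ and $b\in C^{\omega_b}\cap C^\gamma$, and assume~\eqref{eq:O}. Then almost surely, for every $\xi\in\R^m$, equation~\eqref{eq:SDE} has at most one solution.
\end{thm}

We compare solutions with a flow in which the coefficients are mollified and the smallest jumps are removed. Write $\Delta L_t=L(t)-L(t-)$ and
\[
L^\eps(t)=\sum_{s\le t}\Delta L_s1_{\{|\Delta L_s|>\eps\}}-tc_\eps\;,\qquad c_\eps=\int_{|z|>\eps}z\,\nu(\mrd z)\;.
\]
For $1\le p<2$, every discrete martingale satisfies $\E\|M\|_{p\var}^p\le C_p\sum_k\E|M_{k+1}-M_k|^p$, by~\cite[Theorem~2.1]{PX88}. Apply this to $L-L^\eps$ on dyadic grids and bound the increments by the Burkholder--Davis--Gundy inequality. This gives
\begin{equation}\label{eq:small}
\E\|L-L^\eps\|_{p\var}^p\lesssim\int_{|z|\le\eps}|z|^p\,\nu(\mrd z)\lesssim\eps^{p-\alpha}\;.
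\end{equation}

\subsection{Moments of the derivative of a Marcus flow}

In this subsection, $a$ and $b$ are smooth and compactly supported in an open ball $\cB$, with
\[
\|Da\|_\infty\le A\;,\qquad\|D(b(\cdot)z)\|_\infty\le B|z|\quad(z\in\R^d)\;,\qquad0<\eps\le1/(3B)\;.
\]
Let $\Phi_t$ be the Marcus flow driven by $L^\eps$ from time $0$ to time $t$. It follows the vector field $g_0=a-bc_\eps$ between jumps, and applies $e^{bz}$ at a jump $z$. For a time interval $I$, put
\begin{equation}\label{eq:G}
G(I)=\sum_{t\in I}B|\Delta L_t|1_{\{B|\Delta L_t|>1\}}\;.
\end{equation}

\begin{lemma}\label{lem:Jac}
For every $q\ge m$ there is $C$, depending only on $q$, $m$ and $\nu$, such that
\[
\E\Big[e^{-3qG([0,t])}\int_\cB|D\Phi_t(x)|^q\mrd x\Big]\le C|\cB|\,e^{C(A+B^\alpha)t}\;.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the action of a flow.}
We work in the real Hilbert space $L^2(\cB\times\bbS^{m-1})$, with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. For a diffeomorphism $\Phi$ equal to the identity outside a compact subset of $\cB$, define
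\[
U_\Phi F(x,y)=|D\Phi(x)y|^q\,F\Big(\Phi(x),\frac{D\Phi(x)y}{|D\Phi(x)y|}\Big)\;.
\]
Then $U_{\Psi\circ\Phi}=U_\Phi U_\Psi$. For a smooth vector field $g$ compactly supported in $\cB$, the operators $U^g_r=U_{e^{rg}}$ form a strongly continuous group. On smooth functions, its generator is multiplication by $q\,y\cdot Dg\,y$ plus differentiation along the vector field $(g,\,Dg\,y-(y\cdot Dg\,y)y)$. This field has divergence $2\dv g-m\,y\cdot Dg\,y$ on $\cB\times\bbS^{m-1}$. Integration by parts gives
\begin{equation}\label{eq:energy}
\frac{\mrd}{\mrd r}\|U^g_rF\|^2=2\langle k_gU^g_rF,U^g_rF\rangle\;,\qquad k_g=\Big(q+\frac m2\Big)\,y\cdot Dg\,y-\dv g\;.
\end{equation}
By density, this holds for all $F\in L^2$. The function $k_g$ is linear in $g$, and $|k_g|\le3q\|Dg\|_\infty$. In particular, $\|U_r^g\|\le\exp(3q\|Dg\|_\infty|r|)$.

\emph{Step 2: small jumps.}
Fix $e\in\bbS^{d-1}$ and $F$ with $\|F\|=1$. Write $U_r=U_r^{be}$, $k=k_{be}$ and $N(r)=\|U_rF-F\|$. We claim that
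\begin{equation}\label{eq:diss}
\int_\eps^{1/B}\big(\langle U_rF-F,F\rangle-r\langle kF,F\rangle\big)r^{-1-\alpha}\mrd r\le CB^\alpha\;.
\end{equation}
For $0\le r\le1/B$ we have $\|U_r\|\le e^{3q}$, so~\eqref{eq:energy} gives
\[
\|U_rF\|^2-1-2r\langle kF,F\rangle=2\int_0^r\langle k(U_sF-F),U_sF+F\rangle\mrd s\le CB\int_0^rN(s)\mrd s\;.
\]
Since $2\langle U_rF-F,F\rangle=\|U_rF\|^2-1-N(r)^2$, it follows that
\begin{equation}\label{eq:diss1}
\langle U_rF-F,F\rangle-r\langle kF,F\rangle\le-\tfrac12N(r)^2+CB\int_0^rN(s)\mrd s\;.
\end{equation}
Next, $U_sF-F=(U_{s+r}F-F)-U_s(U_rF-F)$. Averaging over $r\in[\eps,2\eps]$ shows that $N(s)\le C\eps^{-1}\int_\eps^{3\eps}N(r)\mrd r$ for $0\le s\le\eps$. As $3\eps\le1/B$, Fubini's theorem gives
\[
\int_\eps^{1/B}r^{-1-\alpha}\int_0^rN(s)\mrd s\mrd r\le\int_0^{1/B}N(s)\max\{s,\eps\}^{-\alpha}\mrd s\le C\int_\eps^{1/B}N(r)r^{-\alpha}\mrd r\;.
\]
By~\eqref{eq:diss1}, the left side of~\eqref{eq:diss} is therefore at most
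\[
\int_\eps^{1/B}\big(-\tfrac12N(r)^2+CBrN(r)\big)r^{-1-\alpha}\mrd r\le\tfrac12C^2B^2\int_0^{1/B}r^{1-\alpha}\mrd r\lesssim B^\alpha\;.
\]

\emph{Step 3: the semigroup.}
Let $P_tF=\E[e^{-3qG([0,t])}U_{\Phi_t}F]$. Put $\Lambda=\nu(|z|>\eps)$ and define the bounded operator
\[
\cK F=\int_{|z|>\eps}\exp\big(-3qB|z|1_{\{B|z|>1\}}\big)\,U_1^{bz}F\,\nu(\mrd z)\;.
\]
Conditioning on the jump times of $L^\eps$ gives
\[
P_t=e^{-\Lambda t}\sum_{j\ge0}\int_{0<t_1<\dots<t_j<t}U^{g_0}_{t_1}\cK U^{g_0}_{t_2-t_1}\cdots\cK U^{g_0}_{t-t_j}\mrd t_1\cdots\mrd t_j\;.
\]
This is the Dyson--Phillips series of the semigroup generated by $V+\cK-\Lambda$, where $V$ is the generator of $U^{g_0}$. Let $F$ be a unit vector in the domain of $V$. By~\eqref{eq:energy} and linearity,
\[
\langle VF,F\rangle=\langle k_aF,F\rangle-\int_{|z|>\eps}\langle k_{bz}F,F\rangle\,\nu(\mrd z)\;.
\]
We now estimate $\langle(V+\cK-\Lambda)F,F\rangle$. The term with $k_a$ is at most $3qA$. The jumps with $\eps<|z|\le1/B$ contribute at most $CB^\alpha$, by~\eqref{eq:diss} integrated over $\sigma(\mrd e)$. For $|z|>1/B$, the operator $e^{-3qB|z|}U_1^{bz}$ is a contraction. These jumps therefore contribute at most $3qB\int_{|z|>1/B}|z|\,\nu(\mrd z)\lesssim B^\alpha$.

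Altogether $\langle(V+\cK-\Lambda)F,F\rangle\le C(A+B^\alpha)$, so $\|P_t\|\le e^{C(A+B^\alpha)t}$. Apply this to $\langle P_t1,1\rangle$, and use that $\int_{\bbS^{m-1}}|Jy|^q\mrd y\gtrsim|J|^q$ for every matrix $J$.
\end{proof}

\subsection{Almost Lipschitz comparison flows}

Now let $a,b$ be as in Theorem~\ref{thm:uniq} and compactly supported. Let $\cB$ be a ball containing the closed $1$-neighbourhood of their supports. Call a large number $u$ \emph{good} if $H(u)\le u\log^2u$. For such $u$, put
\[
\rho=e^{-u}\;,\qquad\eps=\rho^{N_0}\;,\qquad N_0=5/(p-\alpha)\;.
\]
Let $a_\rho,b_\rho$ be standard mollifications at scale $\rho$. Then $\|a_\rho\|_\infty\le\|a\|_\infty$, $\|b_\rho\|_{C^\gamma}\le\|b\|_{C^\gamma}$ and
\begin{equation}\label{eq:moll}
\|a-a_\rho\|_\infty\lesssim\rho h_a(u)\;,\qquad\|b-b_\rho\|_\infty\lesssim\rho h_b(u)\;.
\end{equation}
For large good $u$, Lemma~\ref{lem:Jac} applies to $a_\rho,b_\rho$ with $A=C_0h_a(u)$ and $B=C_0h_b(u)$, where $C_0$ is independent of $u$. Define $G$ by~\eqref{eq:G} with this $B$.

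Write $\hat L=(\theta,w)$. Parametrise the completed graph of $L^\eps$ as $(\theta,w^\eps)$ with the same clock, so that $w^\eps$ is constant on the intervals inserted for jumps of size at most $\eps$. Then $\|w-w^\eps\|_{p\var}=\|L-L^\eps\|_{p\var}$. The path $w^\eps$ has bounded variation. Let $\Phi_{s,t}$ be the flow, from parameter $s$ to parameter $t$, of
\[
\mrd x=a_\rho(x)\mrd\theta+b_\rho(x)\mrd w^\eps\;.
\]

\begin{prop}\label{prop:flow}
For each $\eta\in(0,1)$ there is $c>0$ with the following property. Put $T(u)=\min\{1,cu/H(u)\}$. For large good $u$, outside an event of probability $O(u^{1-\alpha}\log^2u)$, we have $\|w-w^\eps\|_{p\var}\le\rho^2$ and
\begin{equation}\label{eq:Holder}
|\Phi_{s,t}(x)-\Phi_{s,t}(y)|\le\rho^{-\eta}|x-y|^{1-\eta}
\end{equation}
whenever $|x-y|\le1$, $s\le t$ and $\theta_t-\theta_s\le T(u)$.
\end{prop}

\begin{proof}
By~\eqref{eq:small}, the first bound fails with probability $O(\rho^{5-2p})=O(\rho)$. Let $\kappa=\eta/7$ and fix $q$ with $q\ge m/\eta$ and $\kappa q\ge10N_0+2$. Write $T=T(u)$, and note that $(A+B^\alpha)T\lesssim cu$. Divide the time interval $[0,1]$ into cells of length $\delta=1/\lceil\eps^{-5}\rceil$. Almost surely $L$ does not jump at a grid time. We show that for small $c$ the following three statements hold with the required probability.

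\emph{(i) $G(I)\le\kappa u$ for every interval $I$ of length at most $T$.}
It suffices to consider $O(1/T)=O(\log^2u)$ fixed intervals of length at most $2T$. Each contains a jump with $B|\Delta L_t|>u$ with probability $O(TB^\alpha u^{-\alpha})=O(u^{1-\alpha})$. The sum of the remaining terms of $G$ has mean $O(TB^\alpha)$, which is at most $\kappa u/2$ for small $c$. Its variance is $O(TB^\alpha u^{2-\alpha})=O(u^{3-\alpha})$. By Chebyshev's inequality, it exceeds $\kappa u$ with probability $O(u^{1-\alpha})$.

\emph{(ii) No cell contains two jumps of $L^\eps$.}
This fails with probability $O(\delta\eps^{-2\alpha})=O(\eps)$.

\emph{(iii) For every interval $I$ of length at most $T$ between grid times, the flow $\Phi_I$ across $I$ satisfies $e^{-3qG(I)}\int_\cB|D\Phi_I|^q\le\rho^{-\kappa q}$.}
For small $c$, Lemma~\ref{lem:Jac} bounds the expectation of the left side by $O(\rho^{-1})$. There are $O(\rho^{-10N_0})$ such intervals. By Markov's inequality, (iii) fails with probability $O(\rho)$.

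Assume (i)--(iii). Then $\|D\Phi_I\|_{L^q(\cB)}\le\rho^{-4\kappa}$. Morrey's inequality, applied to $\Phi_I-\mathrm{id}$, gives
\[
|\Phi_I(x)-\Phi_I(y)|\le|x-y|+C\rho^{-4\kappa}|x-y|^{1-m/q}\qquad(x,y\in\R^m)\;.
\]
Between two parameters whose clock values lie in one cell, Gronwall's inequality together with (i) and (ii) bounds the Lipschitz constant of the flow by
\[
\exp\big(A\delta+B|c_\eps|\delta+1+\kappa u\big)\lesssim\rho^{-\kappa}\;.
\]
Each $\Phi_{s,t}$ in the statement is a composition of at most two such maps and one map $\Phi_I$. So for $|x-y|\le1$, the left side of~\eqref{eq:Holder} is $O(\rho^{-6\kappa}|x-y|^{1-\eta})$. This proves~\eqref{eq:Holder} for large $u$.
\end{proof}

\subsection{Crossing the scales}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
Solutions are bounded, and multiplication by smooth cutoffs preserves the hypotheses. So we may assume that $a$ and $b$ have compact support. Put
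\[
\eta=(\beta-1)/6\;,\qquad\lambda=(\beta-1)/4\;,\qquad u_j=\lambda^{-j}\;,\qquad\rho_j=e^{-u_j}\;.
\]
Then $\rho_j^\lambda=\rho_{j-1}$. Take $T$ from Proposition~\ref{prop:flow}. Since $H$ is nondecreasing, \eqref{eq:O} implies that $\sum_ju_j/H(u_j)=\infty$. The terms for which $u_j$ is not good are $O(j^{-2})$. Hence
\begin{equation}\label{eq:div}
\sum_{j\,:\,u_j\text{ good}}T(u_j)=\infty\;.
\end{equation}
By the Borel--Cantelli lemma, almost surely the conclusions of Proposition~\ref{prop:flow} hold for all large good $u_j$. Fix such a path of $L$, of finite $p$-variation. Constants below may depend on this path, but not on $j$.

Let $u=u_j$ be large and good, let $x$ be any solution, and let $s<t$ with $\theta_t-\theta_s\le T(u)$. Choose a partition $s=s_0<\dots<s_K=t$ with $\varpi(s_i,s_{i+1})\le\rho$ and $K\lesssim\rho^{-1}$. On $[s_i,s_{i+1}]$, the $p$-variation of $w^\eps$ is at most $2\rho^{1/p}$. Apply Lemma~\ref{lem:apriori} on this interval to $x$ and to $\tilde x=\Phi_{s_i,\cdot}(x_{s_i})$. Both paths stay within $O(\rho^{1/p})$ of $x_{s_i}$. By concavity of $\omega_a$ and~\eqref{eq:moll}, it follows that $|a(x)-a_\rho(\tilde x)|\lesssim\rho^{1/p}h_a(u)$ there. Subtracting the two expansions given by Lemma~\ref{lem:apriori}, we obtain
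\[
|x_{s_{i+1}}-\Phi_{s_i,s_{i+1}}(x_{s_i})|\lesssim\rho^\beta+\rho^2+(h_a(u)+h_b(u))\rho^{1+1/p}\lesssim\rho^\beta\;.
\]
The last step uses that $u$ is good and $\beta<1+1/p$. Now
\[
x_t-\Phi_{s,t}(x_s)=\sum_{i<K}\Big(\Phi_{s_{i+1},t}(x_{s_{i+1}})-\Phi_{s_{i+1},t}\big(\Phi_{s_i,s_{i+1}}(x_{s_i})\big)\Big)\;.
\]
So~\eqref{eq:Holder} gives $|x_t-\Phi_{s,t}(x_s)|\lesssim\rho^{-1-\eta+\beta(1-\eta)}\le\rho^{2\lambda}$. Apply this to two solutions $x,x'$, and use~\eqref{eq:Holder} once more, noting that $1-2\eta\ge2\lambda$. For all large good $u_j$ and all $s<t$, we find that
\begin{equation}\label{eq:cross}
|x_s-x'_s|\le\rho_j\ \text{ and }\ \theta_t-\theta_s\le T(u_j)\quad\Longrightarrow\quad|x_t-x_t'|\le C\rho_j^{2\lambda}<\rho_{j-1}\;.
\end{equation}

Suppose that $x\ne x'$ but $x_0=x_0'$. For large $j$, let $t_j$ be the first parameter at which $|x-x'|=\rho_j$. Then $t_j<t_{j-1}$, and~\eqref{eq:cross} gives $\theta_{t_{j-1}}-\theta_{t_j}>T(u_j)$ whenever $u_j$ is good. These increments of $\theta$ have sum at most $1$, which contradicts~\eqref{eq:div}.
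\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence, uniqueness and weak convergence follow from Proposition~\ref{prop:conv} and Theorem~\ref{thm:uniq}. For fixed $t$, the map $(\theta,w,x)\mapsto x_{\max\theta^{-1}(t)}$ is continuous at every curve for which $x$ is constant on $\theta^{-1}(t)$. The limit has this property almost surely, since $L$ has no fixed discontinuities. This gives convergence of finite dimensional distributions.
\end{proof}

\section{Necessity of the integral condition}\label{sec:sharp}

In this section we prove Theorem~\ref{thm:sharp}, so we assume that $\int_0^\infty\mrd u/H(u)<\infty$. It suffices to take $m=3$. The noise will act on a plane by a hyperbolic flow whose axes oscillate quickly in time. This creates an outward drift of order $h_b^\alpha$ in the logarithm of the distance to the origin.

\subsection{The coefficients}

Let $\chi$ be a smooth probability density supported in $[\frac12,1]$. For $u\ge3$, define
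\begin{align*}
\log A(u)&=\int\chi(s)\log\min\{h_a(su),(su)^\alpha\}\mrd s\;,\\
\log B(u)&=\int\chi(s)\log\min\{h_b(su),su\}\mrd s\;,
\end{align*}
and put $S=A+B^\alpha$. These functions are smooth and nondecreasing, with
\[
1\le A\le\min\{h_a,u^\alpha\}\;,\qquad1\le B\le\min\{h_b,u\}\;.
\]
After the substitution $r=su$, differentiation shows that the derivatives of $\log A$ and $\log B$ of order $k\ge1$ are $O(u^{-k}\log u)$. Also $S(u)\ge\min\{H(u/2),(u/2)^\alpha\}$, so $\int_3^\infty\mrd u/S(u)<\infty$. Extend $A$ and $B$ to smooth nondecreasing functions on $\R$ that vanish for $u\le2$.

Choose a smooth $\varrho\ge0$, supported in $(-1,1)$, whose integer translates sum to $1$. For $u\ge1$, let
\[
\phi(t,u)=\sum_{j\ge0}\varrho(\log_2u-j)\sin(8^jt)\;.
\]
Then $\partial_u^k\phi=O(u^{-k})$ and $\partial_t\phi=O(u^3)$.

Let $\ell$ be a linear functional on $\R^d$ such that $\ell(L)$ is nonzero. The L\'evy measure $\nu_1$ of $\ell(L)$ has density $c_\pm|z|^{-1-\alpha}$ on $\{\pm z>0\}$, where $c_++c_->0$. Write points of $\R^3$ as $(t,\zeta)\in\R\times\mathbb C$, with $\zeta=e^{-u+i\vartheta}$ when $\zeta\ne0$. Define
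\[
a(t,\zeta)=\big(1,\,A(u)\zeta\big)\;,\qquad b(t,\zeta)z=\ell(z)\big(0,\,B(u)e^{i\phi(t,u)}\bar\zeta\big)\;,
\]
where the complex components are zero at $\zeta=0$ and for $u\le2$.

We have $|b|\lesssim\omega_b(|\zeta|)$ and $|Db|\lesssim\omega_b(|\zeta|)/|\zeta|$. Consider two points at distance $r$. If one of them has $|\zeta|\le2r$, the first bound applies to both. Otherwise $|\zeta|\ge r$ on the segment joining them, and the second bound applies. In either case the values of $b$ differ by $O(\omega_b(r))$, so $b\in C^{\omega_b}$. The same argument gives $a\in C^{\omega_a}$ and, since $B\lesssim u$, also $b\in C^{\gamma'}$ for all $\gamma'<1$.

\subsection{Lyapunov functions}

On $\{\zeta\ne0\}$ the coefficients are smooth. In the coordinates $(t,u,\vartheta)$, the noise vector field is
\[
\cV=B(u)(-\cos\psi\,\partial_u+\sin\psi\,\partial_\vartheta)\;,\qquad\psi=\phi(t,u)-2\vartheta\;.
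\]
It is complete because $B\lesssim u$, and
\begin{equation}\label{eq:Vpsi}
\cV\psi=-B(2\sin\psi+\cos\psi\,\partial_u\phi)\;.
\end{equation}
The generator of the Marcus equation is
\[
\cG=\partial_t-A\partial_u+\cJ\;,\qquad\cJ\Psi=\int\big(\Psi\circ e^{z\cV}-\Psi-z\cV\Psi\big)\,\nu_1(\mrd z)\;.
\]
Below, all asymptotics are as $u\to\infty$, uniformly in $t$ and $\vartheta$.

\begin{lemma}\label{lem:Lyap}
There are smooth functions $U$ and $\Psi$ on $\{\zeta\ne0\}$, with $\cV U$ and $\cV\Psi$ bounded, such that:
\begin{enumerate}[label=(\alph*)]
\item $U\ge0$ is a nondecreasing function of $u$ alone, $U\to\infty$, and $\cG U$ is bounded above;
\item $\Psi$ is bounded, $\Psi\to0$, and there are $c>0$ and $u_*$ with $\cG\Psi\ge c$ for $u\ge u_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $U$ nondecreasing, zero for $u\le2$, with $U'=1/B$ for $u\ge3$. Then $U\to\infty$ since $B\le u$. For $u\ge3$ we have $\cV U=-\cos\psi$, and~\eqref{eq:Vpsi} gives
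\[
\cV^2U=-B\sin\psi\,(2\sin\psi+\cos\psi\,\partial_u\phi)\le B(\partial_u\phi)^2/8\lesssim1\;.
\]
By Taylor's formula, the integrand in $\cJ U$ is at most $C\min\{|z|,z^2\}$. Since $-AU'\le0$, part~(a) follows.

(b) Let $F$ be a smooth nonincreasing function of $u$, constant for $u\le2$, with $F(u)=\int_u^\infty\mrd s/S(s)$ for $u\ge3$. We claim that for some $c_1>0$,
\begin{equation}\label{eq:JF}
\cJ F\ge c_1\frac{B^\alpha}S\sin^2\psi-o(1)\;.
\end{equation}
By~\eqref{eq:Vpsi} and the bounds on the derivatives of $\log A$, $\log B$ and $\phi$,
\[
\cV F=\frac BS\cos\psi\;,\qquad\cV^2F=\frac{B^2}S\big(2\sin^2\psi+o(1)\big)\;.
\]
Fix $R\ge1$, and follow the flow of $\cV$ from a point at level $u$ for a time $z$ with $|z|\le R/B(u)$. Along the way, $u$ changes by at most $2R$ when $u$ is large, so $B$ and $S$ change by factors $1+o(1)$. If $|z|\le1/B(u)$, then~\eqref{eq:Vpsi} and Gronwall's inequality show that $\sin^2\psi$ stays above $e^{-8}$ times its initial value, minus $o(1)$. By Taylor's formula,
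\[
F\circ e^{z\cV}-F-z\cV F\ge z^2\frac{B^2}S\big(e^{-8}\sin^2\psi\,1_{\{B|z|\le1\}}-o(1)\big)\;.
\]
Since $B^\alpha\le S$, the integral of this over $|z|\le R/B$ is bounded below as in~\eqref{eq:JF}, with $c_1=e^{-8}\int_{|z|\le1}z^2\,\nu_1(\mrd z)$.

For the remaining $z$, note that $|\cV F|\le S(u)^{1/\alpha-1}$ at all levels $u'\ge u$, while $F(u')\ge F(u)$ for $u'\le u$. Hence the integrand in $\cJ F$ is at least $-2|z|S(u)^{1/\alpha-1}$. The range $|z|>R/B$ therefore contributes at least
\[
-CR^{1-\alpha}B^{\alpha-1}S^{1/\alpha-1}\ge-CR^{1-\alpha}\;.
\]
As $R$ is arbitrary, \eqref{eq:JF} follows.

It remains to average $\sin^2\psi$ in time. For $u\in[2^j,2^{j+1}]$, we have $\phi=s\sin(8^jt)+(1-s)\sin(8^{j+1}t)$ for some $s\in[0,1]$. The function $s\sin t+(1-s)\sin8t$ is nonconstant for every $s$. By compactness, the time average $Q(u,\vartheta)$ of $\sin^2\psi$ is bounded below by some $c_2>0$. For $u\ge4$, put
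\[
K(t,u,\vartheta)=c_1\frac{B^\alpha}S\int_0^t\big(Q(u,\vartheta)-\sin^2\psi(t',u,\vartheta)\big)\mrd t'\;,
\]
and cut $K$ off smoothly so that it vanishes for $u\le3$. Locally in $u$, the integrand has a common period $O(u^{-3})$ in $t'$. The integrand and its derivatives in $(u,\vartheta)$ are bounded and have mean zero over this period. So $K$ and its derivatives in $(u,\vartheta)$ up to order two are $O(u^{-3})$. Consequently
\[
A\partial_uK=o(1)\;,\qquad\cV K=O(u^{-2})\;,\qquad\cV^2K=O(u^{-1})\;.
\]
The integrand in $\cJ K$ is $O(\min\{|z|,z^2\})$. It tends to zero for fixed $z$, since the flow from a large level $u$ stays above $ue^{-|z|}$. By dominated convergence, $\cJ K=o(1)$. Thus $\Psi=F+K$ satisfies
\[
\cG\Psi\ge\frac AS+c_1c_2\frac{B^\alpha}S-o(1)\ge\min\{1,c_1c_2\}-o(1)\;.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Start the Marcus equation at $(0,1/k)$. Until it reaches $\{\zeta=0\}$, the solution is unique and agrees with the classical one; call it $X^k=(t,\zeta^k)$. Let $\Theta$ be $U$ or $\Psi$. By It\^o's formula, before the hitting time,
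\[
\Theta(X^k(t))-\Theta(X^k(0))-\int_0^t\cG\Theta(X^k(s))\mrd s
\]
is a compensated Poisson integral with integrand $O(|z|)$. Extending the integrand by zero after the hitting time gives a martingale. By Lemma~\ref{lem:Lyap}(a), $U$ almost surely stays bounded along the solution. This includes the inserted intervals, because $\cV U$ is bounded. So the solution never reaches $\{\zeta=0\}$, and it is almost surely unique on $[0,1]$.

We claim that $\zeta^k(1)$ does not tend to $0$ in probability as $k\to\infty$. Suppose that it does. Let $\tau_k$ be the first time at which $u\le u_*$ along $X^k$. Optional stopping and Lemma~\ref{lem:Lyap}(a) give
\[
\E\big[U(X^k(1))1_{\{\tau_k\le1\}}\big]\le U(u_*)+C\;.
\]
Since $U(X^k(1))\to\infty$ in probability, it follows that $\PP(\tau_k\le1)\to0$. Hence $\E\Psi(X^k(\tau_k\wedge1))\to0$. But Lemma~\ref{lem:Lyap}(b) gives
\[
\E\Psi(X^k(\tau_k\wedge1))\ge\Psi(X^k(0))+c\PP(\tau_k>1)\to c\;.
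\]
This contradiction proves the claim. Thus there are $c'>0$ and $k_j\to\infty$ with $\PP(|\zeta^{k_j}(1)|>c')>c'$.

By Proposition~\ref{prop:conv}, the system~\eqref{eq:fs} started at $(0,1/k_j)$ satisfies $X_n(1)\to_wX^{k_j}(1)$. So we can choose $n_1<n_2<\cdots$ such that for $n\ge n_j$, the complex component of this $X_n(1)$ has modulus greater than $c'$ with probability greater than $c'$. Put $\xi_n=(0,1/k_j)$ for odd $n\in[n_j,n_{j+1})$, and $\xi_n=0$ otherwise. Then $\xi_n\to0$. For even $n$, the complex component of $X_n(1)$ is identically zero. Hence $X_n(1)$ does not converge in distribution.
\end{proof}

\section{Results for decorated limits}\label{sec:dec}

In~\cite{CKM24}, the limit of $\hat W_n$ is a curve $(\theta,w)$ whose \emph{excursions}, the restrictions of $w$ to the intervals $\theta^{-1}(t)$, need not be monotone segments. Our result survives if each excursion lies on a line, which is automatic for $d=1$.

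\begin{prop}\label{prop:linear}
In Theorem~\ref{thm:main}, replace~\ref{H1} by the assumption that $\hat W_n\to_w(\theta,w)$ in $d_\infty$. Suppose that almost surely each excursion has bounded variation and lies on a line, and that replacing all excursions by their chords gives $\hat L$, with $L$ a stable process as in~\ref{H1}. Then~\eqref{eq:Young} almost surely has exactly one solution $x$, and $\hat Z_n\to_w(\theta,w,x)$ in $d_{p'}$ for all $p'>p$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:conv}, only uniqueness is needed. Let $x$ be a solution. On an excursion beginning at parameter $s$, write $w=w_s+ge$ with $g$ scalar. By Osgood's theorem, $x$ is there obtained by flowing from $x_s$ along $b(\cdot)e$ for time $g$. So we may replace the excursion by its chord, and $x$ by the corresponding integral curve, without changing the endpoints. This does not increase $\|w\|_{p\var}$.

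Make these replacements one at a time. The resulting solutions are bounded in $p$-variation by Lemma~\ref{lem:apriori}. They converge uniformly, since the oscillations on the successive excursions tend to zero. By continuity of $\cD$, the limit solves~\eqref{eq:SDE}. Theorem~\ref{thm:uniq} now determines $x$ outside the interiors of the excursion intervals, and hence everywhere.
\end{proof}

For curved excursions, the exponent $\alpha$ cannot be lowered in general.

\begin{example}\label{ex:loop}
Let $(t_i,r_i)$ be a Poisson process on $[0,1]\times(0,\infty)$ with intensity $r^{-1-\alpha}\mrd t\mrd r$. Let $w$ rest at $0\in\R^2$, except that at clock time $t_i$ it runs anticlockwise round the boundary of $[0,r_i]^2$. This curve has finite $p$-variation for every $p>\alpha$. Fix $\gamma'\in(1,\alpha)$ and consider
\[
\mrd x^1=\mrd w^1\;,\qquad\mrd x^2=g(x)\mrd w^2\;,\qquad g(x)=\chi(x)\,x^1x^2|x|^{\gamma'-2}\;,
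\]
where $\chi\ge0$ is a smooth cutoff equal to $1$ for $|x|\le3$. The gradient of $g$ is $(\gamma'-1)$-H\"older.

Start at $(0,y)$ with $y>0$. The $i$-th loop returns $x^1$ to $0$ and moves $x^2$ along the nonnegative field $g(r_i,\cdot)$ for time $r_i$. For $s\le1$, loops with $r_i\in[s,2s]$ occur at a rate of order $s^{-\alpha}$. While $x^2\in[s,2s]$, each of them increases $x^2$ by at least $cs^{1+\gamma'}$. So the expected time to cross $[s,2s]$ is $O(s^{\alpha-\gamma'})$, which is summable over dyadic $s\le1$. Hence there is $y_0>0$ such that, for every $y>0$, $x^2$ reaches $y_0$ by time $1$ with probability at least $\frac12$. Now let $y\to0$, using Lemmas~\ref{lem:KM} and~\ref{lem:apriori} and continuity of $\cD$. With probability at least $\frac12$, we obtain a solution started at $0$ that differs from the solution $(w^1,0)$.
\end{example}

\section{Results for intermittent maps}\label{sec:PM}

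\begin{proof}[Proof of Theorem~\ref{thm:PM}]
Under the stated assumptions on $f$, $v$ and $\PP$, \cite[Theorems~1.1 and~1.3]{CFKM20} assert that~\ref{H1} holds and that~\ref{H2} holds for every $p>\alpha$. We may assume that $\gamma<1$. Apply Theorems~\ref{thm:main} and~\ref{thm:sharp} with $p\in(\alpha,1+\gamma)$ arbitrarily close to $\alpha$.
\end{proof}

Finally, we consider general skew products
\begin{equation}\label{eq:skew}
x_{k+1}^{(n)}=x_k^{(n)}+n^{-1}\mathsf a(x_k^{(n)},y_k)+n^{-1/\alpha}\mathsf b(x_k^{(n)},y_k)\;,\qquad y_{k+1}=f(y_k)\;,
\end{equation}
with $f$ given by~\eqref{eq:LSV} or~\eqref{eq:PM} and $\PP$ absolutely continuous. Let $\mathsf a,\mathsf b\colon\R^m\times Y\to\R^m$ be bounded and continuous. Assume that $\int\mathsf b(x,y)\mrd\mu(y)=0$ for all $x$, and that
\[
|\mathsf b(x,y)-\mathsf b(x',y')|\lesssim|x-x'|^{\gamma_0}+|y-y'|^{\eta_0}
\]
for some $\gamma_0\in(\alpha-1,1)$ and $\eta_0>0$. Put
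\[
a(x)=\int\mathsf a(x,y)\mrd\mu(y)\;,\qquad b(x)z=\sum_{i\in\cN}z_i\,\mathsf b(x,i)\quad(z\in\R^\cN)\;.
\]
Choose a Lipschitz observable $v\colon Y\to\R^\cN$ of mean zero with $v_i(j)=\delta_{ij}$ for $i,j\in\cN$. Define $W_n$ from $v$, and let $L$ be its stable limit.

\begin{thm}\label{thm:skew}
Suppose that $a\in C^{\omega_a}$ and $b\in C^{\omega_b}$, and that~\eqref{eq:O} holds. Then the conclusions of Theorem~\ref{thm:main} hold for the system~\eqref{eq:skew}, for every $p'>\alpha$.
\end{thm}

Thus the integral condition is needed only for the averaged drift and for the noise at the neutral fixed points.

\begin{proof}
Fix $\gamma\in(\alpha-1,\gamma_0)$ and $p\in(\alpha,1+\gamma)$ with $p<p'$. Assume first that $\mathsf a$ and $\mathsf b$ vanish for $x$ outside a ball. Define
\[
\tilde v(y)=\mathsf b(\cdot,y)-b(\cdot)v(y)\;,\qquad R_n(t)=n^{-1/\alpha}\sum_{j<\lfloor nt\rfloor}\tilde v(y_j)\;.
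\]

\emph{Step 1: the $p$-variation of $R_n$ in $C^\gamma$ tends to $0$ in probability.}
Choose $s\in(\gamma,\gamma_0)$ and $q\in[2,\infty)$ with $s-m/q\ge\gamma$. Let $E$ be the space of functions in $W^{s,q}(\R^m,\R^m)$ supported in the closed ball. Then $E$ embeds continuously in $C^\gamma$, and it is isomorphic to a separable closed subspace of an $L^q$ space. By~\cite{Pisier75}, $E$-valued martingale differences $d_j$ therefore satisfy
\begin{equation}\label{eq:type}
\E\Big\|\sum_jd_j\Big\|_E^r\le C\sum_j\E\|d_j\|_E^r\qquad(1<r\le2)\;.
\end{equation}
By interpolation, $\tilde v$ is a H\"older map into $C^{s'}$ for $s<s'<\gamma_0$, and hence into $E$. It has mean zero and vanishes on $\cN$.

Let $Y_0=[\frac12,1]$ for~\eqref{eq:LSV} and $Y_0=[\frac13,\frac23]$ for~\eqref{eq:PM}. Let $\tau$ be the first return time to $Y_0$, let $F=f^\tau$, and let $\mu_0$ be the normalised restriction of $\mu$ to $Y_0$. Write $P$ for the transfer operator of $(F,\mu_0)$. We use the following facts, established in the proofs of~\cite[Lemmas~4.5 and~6.3, Theorem~6.1]{CFKM20}.
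\begin{itemize}
\item The measure $\mu_0$ is $F$-invariant and equivalent to Lebesgue measure on $Y_0$, and $\mu_0(\tau>k)=O(k^{-\alpha})$.
\item $\operatorname{dist}(f^jy,\cN)\lesssim(\tau(y)-j)^{-\alpha}$ for $y\in Y_0$ and $1\le j<\tau(y)$.
\item For each H\"older exponent there are $C>0$ and $\lambda_0<1$ with the following property. If $g$ is a scalar observable of mean zero and H\"older norm at most $1$, then $\|P^k\sum_{j<\tau}g\circ f^j\|_\infty\le C\lambda_0^k$ for $k\ge1$.
\end{itemize}
Let $V=\sum_{j<\tau}\tilde v\circ f^j$ and $V^*=\sum_{j<\tau}\|\tilde v\circ f^j\|_E$. Since $\tilde v$ vanishes on $\cN$, the second fact gives $V^*\lesssim\tau^\varsigma$ for some $\varsigma<1$. By the first, $V^*\in L^r(\mu_0)$ for some $r\in(\alpha,p]$.

Apply the third fact to a countable norming family of linear functionals of $\tilde v$. This shows that $\chi=\sum_{k\ge1}P^kV$ is bounded in $E$. The function $M=V-\chi\circ F+\chi$ satisfies $PM=0$, so the $M\circ F^j$ are reverse martingale differences. For an integer interval $I$, put $V_I=\sum_{j\in I}V\circ F^j$. By~\eqref{eq:type}, $\int\|V_I\|_E^r\mrd\mu_0\lesssim|I|$.

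Every integer interval is a disjoint union of dyadic blocks, with at most two blocks of each length. Also, $n$ returns to $Y_0$ take at least $n$ steps. Treating separately the values at the return times and the motion between returns, we obtain on $Y_0$
\[
n^{1/\alpha}\|R_n\|_{r\var}\lesssim\sum_{0\le l\le\log_2n}\Big(\sum_{|I|=2^l}\|V_I\|_E^r\Big)^{1/r}+\Big(\sum_{j<n}(V^*\circ F^j)^r\Big)^{1/r}\;.
\]
Here $I$ ranges over the dyadic blocks in $[0,n)$. The right side has expectation $O(n^{1/r}\log n)=o(n^{1/\alpha})$. Since $r\le p$, Step~1 follows when $y_0$ has law $\mu_0$.

For general $\PP$, almost every orbit enters $Y_0$. The segment before entry contributes $o(1)$ almost surely, and the law of the entry point is absolutely continuous with respect to $\mu_0$. This completes Step~1.

\emph{Step 2: the hypotheses of Proposition~\ref{prop:conv}.}
Write $x_j=x_j^{(n)}$. The noise in~\eqref{eq:skew} is of product form with driver $(W_n,R_n)$ in $\R^\cN\times C^\gamma$. Its coefficient sends $x$ to the operator $(z,g)\mapsto b(x)z+g(x)$, and is bounded and $\gamma$-H\"older. The proof of Lemma~\ref{lem:apriori} uses the drift only through its supremum. So that proof shows that $\|X_n\|_{p\var}$ is tight, which gives condition~(ii). By~\eqref{eq:YL} and Step~1,
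\[
\max_{k\le n}\Big|n^{-1/\alpha}\sum_{j<k}\tilde v(y_j)(x_j)\Big|\lesssim\big(1+\|X_n\|_{p\var}^\gamma\big)\|R_n\|_{p\var}\to0
\]
in probability.

Next, let $\tilde a=\mathsf a-a$. By the ergodic theorem and uniform continuity, almost surely
\[
e_n=\sup_x\max_{k\le n}\Big|n^{-1}\sum_{j<k}\tilde a(x,y_j)\Big|\to0\;.
\]
Given $\delta>0$, split $\{0,\dots,n\}$ into at most $1+\delta^{-p}\|X_n\|_{p\var}^p$ intervals, on each of which $x_j$ stays within $\delta$ of its first value. Then
\[
\max_{k\le n}\Big|n^{-1}\sum_{j<k}\tilde a(x_j,y_j)\Big|\le\sup_{y,\,|x-x'|\le\delta}|\tilde a(x,y)-\tilde a(x',y)|+2e_n\big(1+\delta^{-p}\|X_n\|_{p\var}^p\big)\;.
\]
Let $n\to\infty$ and then $\delta\to0$. This verifies condition~(iii). Proposition~\ref{prop:conv} and Theorem~\ref{thm:uniq} now prove the theorem for compactly supported coefficients.

\emph{Step 3: localisation.}
In general, \eqref{eq:SDE} has a unique solution $x$ by Theorem~\ref{thm:main}. Multiply $\mathsf a$ and $\mathsf b$ by a smooth cutoff equal to $1$ on the ball of radius $R$, and denote the resulting processes by $X_n^R$ and $x^R$. We have $X_n^R=X_n$ on $\{\|X_n^R\|_\infty<R\}$. By uniqueness, $x^R=x$ on $\{\|x\|_\infty<R\}$. By Step~2 and the portmanteau theorem,
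\[
\limsup_{n\to\infty}\PP(X_n^R\ne X_n)\le\PP(\|x^R\|_\infty\ge R)\le\PP(\|x\|_\infty\ge R)\;.
\]
The right side tends to $0$ as $R\to\infty$, and the result follows.
\end{proof}

\end{document}
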